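\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of an explicit zero-free region\\ for the Riemann $\zeta$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that $\zeta(s)\neq0$ in the region
$$
\Re s\ge 1-\frac1{5.7\log|\Im s|}\qquad(|\Im s|\ge2),
$$
which contains Kadiri's region with constant $5.70176$. The proof needs no
computed zero, no earlier zero-free region and no iteration. Its numerical
part can be checked by hand.
\end{abstract}

\section{History and results.}

Write $\varrho=\beta+i\gamma$ for the non-trivial zeros of $\zeta$, counted
with multiplicity. By the Euler product and the functional equation, they lie
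in the strip $0\le\beta\le1$ and are permuted by
$\varrho\mapsto\overline\varrho$ and $\varrho\mapsto1-\varrho$. In 1899, de la
Vall\'ee Poussin proved that they avoid a region
$$
\Re s\ge1-\frac1{R_0\log|\Im s|},\qquad|\Im s|\ge2 .
$$
Since $R_0$ governs explicit estimates for primes, its value has been lowered
many times. Stechkin \cite{St} reached $9.65$ in 1970, and Ford \cite{Fo}
reached $8.463$ in 2002. In 2004, Kadiri \cite{Ka} obtained $5.70176$
($5.69693$ in the journal version) by combining Stechkin's argument with a
smoothing due to Heath-Brown \cite{HB}.

Her method was refined by Mossinghoff and Trudgian \cite{MT} ($5.574$), by
Mossinghoff, Trudgian and Yang \cite{MTY} ($5.559$), and in 2026 by Bellotti,
Trudgian and Yang \cite{BTY} ($4.896$). These proofs start from a known
zero-free region and a verification of the Riemann hypothesis to a height
above $10^9$. They bound a series of remainder terms by computer and then
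enlarge the region step by step.

Far stronger statements have appeared in the last few months. Preprints of
OpenAI \cite{OA} give zero-free half-planes, using cubic Gauss sums and Hecke
$L$-functions over $\mathbb Q(\sqrt{-3})$. Alp\"oge and Claude \cite{AC} have
announced a formalized proof of the Riemann hypothesis, using theta lifts and
Iwasawa theory. We use none of these results. Our aim is to reach Kadiri's
region with as little machinery as possible.

\begin{thm}[Main]\label{main}
The function $\zeta$ has no zero in the region
$$
\Re s\ge1-\frac1{R_0\log|\Im s|},\quad|\Im s|\ge2,
\qquad\text{where}\quad R_0=5.7 .
$$
In particular, it has no zero in the smaller region given by $R_0=5.70176$.
\end{thm}

As in the classical argument, there are three steps: a formula linking primes
and zeros, a positivity property on the side of the zeros, and a positivity
property on the side of the primes. Here is how we treat each of them.

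\begin{enumerate}
\item We use Weil's formula \cite{We} in its symmetric form, and we do not
split any transform into a main term and a remainder. The $\Gamma$ factor then
appears as an average against a probability measure, and Jensen's inequality
bounds it at all heights at once.

\item We divide the test function by $\cosh(u/2)$, so that \emph{every} zero
contributes with the same sign. This device, and the function $f$ of
\S\ref{s-test}, come from the work of Odlyzko, Poitou and Serre on
discriminants (see \cite{Od,Po}). Its effect is to replace $\Lambda(n)/n$ by
$\Lambda(n)/(n+1)$.

The closest earlier work is \cite{BTY}. There the equivalent weight
$1/(1+e^{-(2\sigma-1)u})$ is identified as the ideal form of Stechkin's
differencing, but it is then replaced by an approximation with seven
exponentials. We keep the exact weight and stay on the line $\sigma=1$. Where
Kadiri has a factor $0.56\ldots$, we have $1/2$. This gain pays for not moving
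$\sigma$ into the critical strip, a move which is what requires an earlier
region, an iteration and explicit zero counting.

\item In place of an optimized trigonometric polynomial we take the same
function $f$, made periodic. All the main terms are then given by values of one
elementary function, the Laplace transform of $f$.
\end{enumerate}

Section 2 states the intermediate results and deduces the theorem from them.
Their proofs are in Sections 3 and 4.

\section{Structure of the proof.}

We fix
$$
R_0=5.7,\qquad\lambda=1.12,\qquad c=1.8 .
$$
Suppose that a zero $\varrho_0=\beta_0+i\gamma_0$ lies in the region of
Theorem \ref{main}. After conjugation we may assume $\gamma_0\ge2$. Put
$$
\eps=\frac1{\lambda R_0\log\gamma_0}.
$$
Since $\lambda R_0\log2>4$, we have
\begin{equation}\label{hyp}
0<\eps<\tfrac14,\qquad0\le1-\beta_0\le\lambda\eps<\tfrac12 .
\end{equation}

\subsection{An explicit formula.}

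We need the following standard case of Weil's formula. Its proof is recalled
in \S\ref{s-weil}.

\begin{prop}\label{weil}
Let $g$ be a real, even, compactly supported function of class $C^2$ on
$\mathbb R$, and let $\Phi(s)=\int_{\mathbb R}g(u)e^{(s-1/2)u}\,du$. Then
\begin{multline*}
2\sum_{n\ge1}\frac{\Lambda(n)}{\sqrt n}\,g(\log n)
=2\Phi(1)-\sum_\varrho\Phi(\varrho)\\
+\frac1{2\pi}\int_{\mathbb R}\Phi\Big(\frac12+ir\Big)
\Big(\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{ir}2\Big)-\log\pi\Big)\,dr,
\end{multline*}
and the sum and the integral on the right converge absolutely.
\end{prop}

\subsection{The test function $f$.}\label{s-test}

Let
$$
f(x)=(1-|x|)\cos\pi x+\frac1\pi\sin\pi|x|\quad(|x|\le1),
\qquad f(x)=0\quad(|x|>1),
$$
and let $F(z)=\int_0^1f(x)e^{-zx}\,dx$. The next lemma is proved in
\S\ref{s-F}.

\begin{lem}\label{lemf}
The function $f$ is even, non-negative and of class $C^2$ on $\mathbb R$, with
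$f(0)=1$ and $f''(0)=-\pi^2$. For complex $z$ and real $y$,
\begin{equation}\label{F}
F(z)=\frac z{z^2+\pi^2}+\frac{2\pi^2(1+e^{-z})}{(z^2+\pi^2)^2},
\qquad
\Re F(iy)=\frac{2\pi^2(1+\cos y)}{(y^2-\pi^2)^2}\ge0,
\end{equation}
the apparent singularities being removable.
\end{lem}

For real $t$ we apply Proposition \ref{weil} to
$$
g_t(u)=\frac{f(\eps u)\cos(tu)}{\cosh(u/2)},
$$
whose transform we call $\Phi_t$. The result reads
\begin{equation}\label{S}
S(t):=4\sum_{n\ge1}\frac{\Lambda(n)}{n+1}f(\eps\log n)\cos(t\log n)
=2\Phi_t(1)-Z(t)+G(t),
\end{equation}
where $Z(t)=\sum_\varrho\Phi_t(\varrho)$ and $G(t)$ is the integral term.

\subsection{A trigonometric inequality.}

Let $P$ be the $2\pi$-periodic function equal to $f(y/c)$ on $[-\pi,\pi]$.
Since $c<\pi$, it is of class $C^2$, and its Fourier expansion is
$$
P(y)=\sum_{k\ge0}a_k\cos(ky)\ge0,\qquad
a_0=\frac c\pi F(0),\qquad a_k=\frac{2c}\pi\,\Re F(ikc)\quad(k\ge1).
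$$
By \eqref{F}, the $a_k$ are non-negative and $O(k^{-4})$. Evaluating $P$ and
$P''$ at $0$ therefore gives
\begin{equation}\label{ak}
a_k\ge0,\qquad\sum_{k\ge0}a_k=1,\qquad
\sum_{k\ge0}k^2a_k<3.05,
\end{equation}
the last sum being $\pi^2/c^2$. The sum over $n$ in \eqref{S} is finite, so
\begin{equation}\label{fund}
\sum_{k\ge0}a_kS(k\gamma_0)
=4\sum_{n\ge1}\frac{\Lambda(n)}{n+1}f(\eps\log n)P(\gamma_0\log n)\ge0 .
\end{equation}

\subsection{The zero-free region.}

Each term on the right of \eqref{S} is controlled by one proposition. All
three are proved in Section 4.

\begin{prop}\label{zeros}
We have $Z(t)\ge0$ for all real $t$, and $Z(\gamma_0)\ge4F(\lambda)/\eps$.
\end{prop}

\begin{prop}\label{pole}
We have $2\Phi_0(1)=4F(0)/\eps$, and $2\Phi_t(1)\le0.22$ for $t\ge2$.
\end{prop}

\begin{prop}\label{gamma}
We have $G(t)\le\frac12\log(t^2+8)-1.43$ for all real $t$.
\end{prop}

For $k\ge1$ we have $k^2\gamma_0^2+8\le\gamma_0^2(k^2+8)$. Hence \eqref{ak}
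and the concavity of the logarithm give
\begin{align*}
\frac12\sum_{k\ge0}a_k\log(k^2\gamma_0^2+8)
&\le(1-a_0)\log\gamma_0+\frac12\sum_{k\ge0}a_k\log(k^2+8)\\
&\le(1-a_0)\log\gamma_0+\frac12\log11.05,
\end{align*}
and $\frac12\log11.05<1.21$. We now insert \eqref{S} and the three
propositions into \eqref{fund}:
$$
0\le\frac4\eps\big(a_0F(0)-a_1F(\lambda)\big)+(1-a_0)\log\gamma_0
+0.22+1.21-1.43 .
$$
The three constants add up to zero. As $1/\eps=\lambda R_0\log\gamma_0$,
division by $\log\gamma_0$ leaves an inequality which no longer involves
$\varrho_0$:
\begin{equation}\label{final}
4\lambda R_0\big(a_1F(\lambda)-a_0F(0)\big)\le1-a_0 .
\end{equation}
From $\cos1.8=-0.2272020\ldots$ and $e^{-1.12}=0.3262797\ldots$ we find the
following values.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
a_0&4c/\pi^3&0.232211\ldots\\ \hline
a_1&4\pi c(1+\cos c)/(\pi^2-c^2)^2&0.397716\ldots\\ \hline
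F(0)&4/\pi^2&0.405284\ldots\\ \hline
F(\lambda)&\lambda/(\lambda^2+\pi^2)+2\pi^2(1+e^{-\lambda})/(\lambda^2+\pi^2)^2
&0.312247\ldots\\ \hline
\end{array}
$$
Thus
$$
a_1F(\lambda)-a_0F(0)>0.397715\cdot0.312247-0.232212\cdot0.405285>0.03007 .
$$
The left side of \eqref{final} exceeds $25.536\cdot0.03007>0.7678$, whereas
$1-a_0<0.7678$. This contradiction proves Theorem \ref{main}.

\medskip\noindent
\emph{Remark.} In deriving \eqref{final} we used nothing about $P$ except
$P\ge0$ and \eqref{ak}. Kondrat'ev's polynomial of degree $8$ (see
\cite[Table 2]{MT}), scaled so that $P(0)=1$, also has these properties. For
it, $a_1/a_0=1.73379\ldots$ and $(1-a_0)/a_0=3.46556\ldots$, so \eqref{final}
fails even with $R_0=5.69$. The same proof therefore also covers the constant
$5.69693$ of the journal version of \cite{Ka}.

\section{Preliminaries.}

\subsection{Explicit formula -- Proof of Proposition \ref{weil}.}\label{s-weil}

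Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. We use the following
textbook facts (see \cite[Chapters 8, 12, 15 and 17]{Da}). The function $\xi$
is entire, $\xi(1-s)=\xi(s)$, its zeros are the $\varrho$, and
$\sum|\varrho|^{-2}<\infty$. Moreover, there are arbitrarily large $T$ such
that $(\xi'/\xi)(\sigma\pm iT)=O(\log^2T)$ uniformly for $-1\le\sigma\le2$.

The function $\Phi$ is entire and satisfies $\Phi(1-s)=\Phi(s)$. Two
integrations by parts show that
\begin{equation}\label{decay}
\Phi(s)=O\big((1+|\Im s|)^{-2}\big)\qquad(-1\le\Re s\le2).
\end{equation}
Integrate $\Phi\,\xi'/\xi$ around the rectangle with vertices $-1\pm iT$ and
$2\pm iT$, and let $T\to\infty$. The two vertical sides contribute equally, so
$$
\sum_\varrho\Phi(\varrho)=\frac1{\pi i}\int_{2-i\infty}^{2+i\infty}\Phi(s)
\Big(\frac{\zeta'}\zeta(s)+\frac1s+\frac1{s-1}
+\frac12\frac{\Gamma'}\Gamma\Big(\frac s2\Big)-\frac{\log\pi}2\Big)\,ds .
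$$
By Fourier inversion, the term $(\zeta'/\zeta)(s)=-\sum\Lambda(n)n^{-s}$
contributes $-2\sum\Lambda(n)n^{-1/2}g(\log n)$. For the other terms we move
the contour to $s=\frac12+ir$, and the pole at $s=1$ gives $2\Phi(1)$. On the
new line $\Phi$ is even in $r$, while $1/s+1/(s-1)$ and the imaginary part of
$(\Gamma'/\Gamma)(s/2)$ are odd. What remains is the integral in the
statement.\qed

\subsection{Study of $F$ and $\Phi_0$.}\label{s-F}

\begin{proof}[Proof of Lemma \ref{lemf}]
On $[0,1]$ we have
$$
f'(x)=-\pi(1-x)\sin\pi x,\qquad f''(x)+\pi^2f(x)=2\pi\sin\pi x .
$$
So $f$ decreases from $f(0)=1$ to $f(1)=0$, with $f'(0)=f'(1)=f''(1)=0$ and
$f''(0)=-\pi^2$. This proves the first assertion. The Laplace transform of the
differential equation is
$$
(z^2+\pi^2)F(z)-z=2\pi\int_0^1e^{-zx}\sin\pi x\,dx
=\frac{2\pi^2(1+e^{-z})}{z^2+\pi^2},
$$
which gives \eqref{F}.
\end{proof}

The next lemma is the positivity principle of \cite{Od,Po}.

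\begin{lem}\label{pos}
For real $y$ we have
\begin{equation}\label{edge}
\Re\Phi_0(1+iy)=\Re\Phi_0(iy)=\frac2\eps\,\Re F\Big(\frac{iy}\eps\Big).
\end{equation}
Consequently $\Re\Phi_0(s)\ge0$ throughout the strip $0\le\Re s\le1$.
\end{lem}

\begin{proof}
Since $g_0$ is even,
\begin{align*}
\int_{\mathbb R}g_0(u)e^{\pm u/2}\cos(yu)\,du
&=2\int_0^\infty g_0(u)\cosh(u/2)\cos(yu)\,du\\
&=2\int_0^\infty f(\eps u)\cos(yu)\,du,
\end{align*}
and this is \eqref{edge}. By \eqref{F}, the harmonic function $\Re\Phi_0$ is
therefore non-negative on both edges of the strip. By \eqref{decay}, it tends
to $0$ uniformly in the strip as $|\Im s|\to\infty$. The minimum principle
finishes the proof.
\end{proof}

To pass from $\Phi_0$ to $\Phi_t$ we shall use two identities that follow at
once from the definitions:
\begin{equation}\label{shift}
\Phi_t(s)=\tfrac12\big(\Phi_0(s+it)+\Phi_0(s-it)\big),\qquad
\Phi_0(\overline s)=\overline{\Phi_0(s)} .
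\end{equation}

\subsection{Study of $\Re\frac{\Gamma'}{\Gamma}$.}

\begin{lem}\label{psi}
For real $r$ we have
$$
\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{ir}2\Big)-\log\pi
\le\frac12\log\Big(r^2+\frac{25}4\Big)-1.43 .
$$
\end{lem}

\begin{proof}
For $\Re w>0$, the differentiated form of Stirling's formula is
$$
\frac{\Gamma'}\Gamma(w)=\log w-\frac1{2w}
+\int_0^\infty\frac{u-\lfloor u\rfloor-\frac12}{(u+w)^2}\,du ,
$$
and the integral has modulus at most $1/(2\Re w)$. Take
$w=\frac54+\frac{ir}2$. Both $1/w$ and $1/(w-1)$ have positive real part, so
$$
\Re\frac{\Gamma'}\Gamma(w-1)=\Re\Big(\frac{\Gamma'}\Gamma(w)-\frac1{w-1}\Big)
\le\log|w|+\frac25 .
$$
Finally, $\log|w|=\frac12\log(r^2+\frac{25}4)-\log2$ and
$\log(2\pi)-\frac25>1.43$.
\end{proof}

\section{Proofs.}

\subsection{Study of the sum over the zeros -- Proof of Proposition \ref{zeros}.}

The zeros are permuted by conjugation, so \eqref{shift} gives
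$$
Z(t)=\sum_\varrho\Re\Phi_0(\varrho-it).
$$
Every term is non-negative by Lemma \ref{pos}. For $t=\gamma_0$ we keep only
the zeros $\varrho_0$ and $1-\overline{\varrho_0}$, which are distinct by
\eqref{hyp}. This gives
$$
Z(\gamma_0)\ge\Phi_0(\beta_0)+\Phi_0(1-\beta_0)
=4\int_0^\infty f(\eps u)\,\frac{\cosh\big((\beta_0-\frac12)u\big)}{\cosh(u/2)}\,du .
$$
Now $\cosh(x-h)\ge e^{-h}\cosh x$ for $h\ge0$. Take $x=u/2$ and
$h=(1-\beta_0)u$, so that $h\le\lambda\eps u$. Then
$$
Z(\gamma_0)\ge4\int_0^\infty f(\eps u)e^{-\lambda\eps u}\,du
=\frac{4F(\lambda)}\eps ,
$$
as required.\qed

\subsection{Study of the polar term -- Proof of Proposition \ref{pole}.}

By \eqref{shift} and \eqref{edge},
$$
2\Phi_t(1)=2\,\Re\Phi_0(1+it)=\frac4\eps\,\Re F\Big(\frac{it}\eps\Big).
$$
The case $t=0$ is the first assertion. For $t\ge2$, formula \eqref{F} and the
bound $\eps<\frac14$ give
$$
2\Phi_t(1)\le\frac{16\pi^2\eps^3}{(t^2-\pi^2\eps^2)^2}
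\le\frac{\pi^2/4}{(4-\pi^2/16)^2}<0.22 ,
$$
which is the second.\qed

\subsection{Study of the $\Gamma$ term -- Proof of Proposition \ref{gamma}.}

Put $d\mu(r)=\frac1{2\pi}\Phi_t(\frac12+ir)\,dr$. This density is real because
$g_t$ is real and even, and it is non-negative by \eqref{shift} and Lemma
\ref{pos}. Fourier inversion gives $g_t(u)=\int\cos(ru)\,d\mu(r)$. Since
$g_t(0)=1$, it follows that $\mu$ is a probability measure. By Fatou's lemma,
$$
\int r^2\,d\mu(r)\le\lim_{u\to0}\frac{2(1-g_t(u))}{u^2}
=-g_t''(0)=t^2+\pi^2\eps^2+\frac14<t^2+1 .
$$
Lemma \ref{psi} and Jensen's inequality now yield
$$
G(t)\le\frac12\int\log\Big(r^2+\frac{25}4\Big)\,d\mu(r)-1.43
\le\frac12\log(t^2+8)-1.43 ,
$$
which completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AC} L.~Alp\"oge, with Claude, announcement of a proof of the Riemann
hypothesis with a Lean formalization, 20 November 2026,
\texttt{alpo.ge/remark.pdf}. See also O.~Holtz, \emph{The Riemann Hypothesis
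for humans}, arXiv:2612.03144.

\bibitem{BTY} C.~Bellotti, T.~Trudgian and A.~Yang, \emph{Zero-free regions
inspired by work of Heath-Brown}, arXiv:2603.21490 (2026).

\bibitem{Da} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.

\bibitem{Fo} K.~Ford, \emph{Zero-free regions for the Riemann zeta function},
in Number Theory for the Millennium II, A K Peters, 2002, 25--56.

\bibitem{HB} D.~R.~Heath-Brown, \emph{Zero-free regions for Dirichlet
$L$-functions, and the least prime in an arithmetic progression}, Proc. London
Math. Soc. (3) 64 (1992), 265--338.

\bibitem{Ka} H.~Kadiri, \emph{Une r\'egion explicite sans z\'eros pour la
fonction $\zeta$ de Riemann}, arXiv:math/0401238 (2004); Acta Arith. 117
(2005), 303--339.

\bibitem{MT} M.~J.~Mossinghoff and T.~S.~Trudgian, \emph{Nonnegative
trigonometric polynomials and a zero-free region for the Riemann
zeta-function}, J. Number Theory 157 (2015), 329--349; arXiv:1410.3926.

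\bibitem{MTY} M.~J.~Mossinghoff, T.~S.~Trudgian and A.~Yang, \emph{Explicit
zero-free regions for the Riemann zeta-function}, Res. Number Theory 10
(2024); arXiv:2212.06867.

\bibitem{Od} A.~M.~Odlyzko, \emph{Bounds for discriminants and related
estimates for class numbers, regulators and zeros of zeta functions: a survey
of recent results}, J. Th\'eor. Nombres Bordeaux 2 (1990), 119--141.

\bibitem{OA} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free
Half-Plane $\Re s>7/8$} and \emph{The Quasi-Riemann Hypothesis (alternate
$11/12$ proof)}, preprints, 2026, \texttt{github.com/openai/math}.

\bibitem{Po} G.~Poitou, \emph{Sur les petits discriminants}, S\'eminaire
Delange--Pisot--Poitou 18 (1976/77), expos\'e 6.

\bibitem{St} S.~B.~Stechkin, \emph{Zeros of the Riemann zeta-function}, Mat.
Zametki 8 (1970), 419--429.

\bibitem{We} A.~Weil, \emph{Sur les ``formules explicites'' de la th\'eorie des
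nombres premiers}, Comm. S\'em. Math. Univ. Lund, tome suppl\'ementaire
(1952), 252--265.

\end{thebibliography}
\end{document}
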